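\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\rmd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lpar}{\lambda^{\parallel}}
\newcommand{\lperp}{\lambda^{\perp}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Rigidity of random isochrons and the mean return time phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

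\begin{document}
\maketitle

\begin{abstract}
Engel and Kuehn defined the isochrons of a stochastic oscillator as the stable manifolds of a random limit cycle. They built a time-dependent isochron map from a random periodic solution whose existence they assumed. We obtain stronger conclusions without such a solution. For white noise with a stationary density, we show that the Lyapunov exponents of this one measure force uniform hyperbolicity along the cycle, and that the isochrons foliate the whole basin smoothly. If the basin contains a deterministic trapping region, there is a unique stationary isochron map. It is smooth, depends only on the future of the noise, and turns the dynamics into rigid rotations. If the region is compact, the expectation of this map is exactly the mean return time phase. This gives the link between pathwise and averaged isochrons that Engel and Kuehn left open. The identity they proposed for their own isochron map turns out to be false.
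\end{abstract}

\section{Introduction}

A stable limit cycle assigns a phase to every point of its basin. The sets of equal phase, called \emph{isochrons}, can be described in two ways: their points share the same asymptotic trajectory, and they all return after the same time \cite{Guck}. Under noise, these descriptions lead to different theories.

Schwabedal and Pikovsky \cite{SP} kept the return time and looked for sections on which its mean is constant. Cao, Lindner and Thomas \cite{CLT} proved existence and uniqueness of the resulting \emph{mean return time phase} for strongly elliptic diffusions in a planar annulus. This phase has since been compared with the spectral phase of \cite{TL}; see \cite{PLT,Du}. All these notions depend only on the law of a single trajectory.

Engel and Kuehn \cite{EK} kept the asymptotic description and compared trajectories driven by the same noise. Their Theorem~A concerns a hyperbolic random limit cycle that carries a random periodic solution. It states that the random isochrons foliate a neighbourhood of the cycle, and that they are the level sets of a non-autonomous map growing at unit rate. The authors ask whether the expectation of this map is the mean return time phase \cite[Section 4.3 and Appendix A.5]{EK}. We know of no answer in the literature.

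A basic difficulty is that Lyapunov exponents give stable manifolds only at almost every point for an invariant measure, and this measure might sit on a single point of each cycle. A foliation needs control at every point. Li, Lu and Bates \cite{LLB1,LLB2} construct random invariant manifolds and foliations when uniform normal hyperbolicity is assumed or inherited from a deterministic system. Here we deduce the uniform control from the exponents. The terms in the following summary are defined in Sections~\ref{sec:cycles} and~\ref{sec:iso}, and $\T=\R/\mathbb Z$.

\begin{thmA}
Let $(\theta,\varphi)$ be a random dynamical system on an open subset of $\R^m$ with a $C^1$ random cycle $A$, near which it is of class $C^{k,\delta}$, $k\ge1$, in the sense of condition \textup{(I)}. Let $\mu$ be an ergodic invariant measure on $A$ whose normal and tangential exponents satisfy $\lperp<0\le\lpar$. Suppose that
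\begin{itemize}
\item[\textup{(a)}] the noise is white and the stationary measure $\rho=\E\mu_\omega$ has a density, or
\item[\textup{(b)}] the noise is arbitrary and the sample measures $\mu_\omega$ have no atoms.
\end{itemize}
Then the following holds.
\begin{enumerate}
\item We have $\lpar=0$, and $A(\omega)$ is an attracting $C^k$ curve. The isochrons of all its points are the fibres of an equivariant $C^k$ submersion from the entire basin onto $A(\omega)$. They are the level sets of a $C^k$ non-autonomous map with derivative $1$ along the flow.
\item Suppose that the noise is white and that a deterministic forward invariant set $K$ contains the cycles and lies in their basins. Then there is a $\T$-valued $C^k$ submersion $\xi_\omega$ whose level sets are the isochrons and which satisfies
\[
\xi_{\theta_t\omega}(\varphi(t,\omega,y))=\xi_\omega(y)+\zeta(t,\omega)
\]
with $\zeta$ independent of $y$. Up to a random additive constant, it is the only continuous solution of degree one, and it depends only on the future of the noise. The phase difference of two isochrons is the $\rho$-measure of the region between them.
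\item If moreover $K$ is compact, then the mean return time phase on $K$ exists, is unique up to a constant, and is the expectation of $\xi_\omega$.
\end{enumerate}
\end{thmA}

Part 1 gives both conclusions of \cite[Theorem A]{EK} on the whole basin, with no random periodic solution and without assuming that the cycle attracts. Parts 2 and 3 have no counterpart there. They require no ellipticity, no smallness of the noise and no arithmetic condition.

We do make explicit that the cycle is $C^1$ and that the zero exponent is the tangential one, as a smooth transverse family of isochrons presupposes. Example~\ref{ex:sn} explains why a condition like (a) or (b) is needed. For the stochastic differential equations treated in \cite{EK}, the separation property used in the proof there already implies (b); see Remark~\ref{rem:sep}.

The main step is the implication (a)$\,\Rightarrow\,$(b). It is an invariance principle in the tradition of Ledrappier, Baxendale, Crauel, and Avila and Viana \cite{Led,Bax,Cr,AV}; see \cite{Led26} for a survey. The closest result is that of Malicet \cite{Mal} for cocycles of circle homeomorphisms, and we adapt his maximal function argument. His theorem does not apply directly, because our circle depends on the whole past of the noise and no foliation is available to identify different circles. Lemma~\ref{lem:cross} takes the place of that foliation. The use of homogeneity to gain smoothness in part 2 follows an idea familiar from partially hyperbolic dynamics \cite{AVW}.

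Section~\ref{sec:det} recalls the deterministic picture. Section~\ref{sec:cycles} introduces random cycles and proves their uniform hyperbolicity. Section~\ref{sec:iso} establishes the three parts of Theorem~A and disproves the identity proposed in \cite{EK}. After a short conclusion, an appendix collects two tools from smooth ergodic theory.

\section{The deterministic case and two obstructions}\label{sec:det}

Let $A$ be a hyperbolic stable limit cycle of a $C^k$ flow, with period $T$. By \cite{Guck}, there is a $C^k$ map $\pi$ from the basin onto $A$ such that the orbits of $y$ and $\pi y$ converge to each other. The isochron map records the time needed to reach $\pi y$ from a base point $x_0\in A$. After division by $T$, it can be written as
\begin{equation}\label{eq:det}
\xi(y)=\mu[x_0,\pi y] \mod 1,
\end{equation}
where $\mu$ is the invariant probability measure on $A$ and $[x,z]$ denotes the positively oriented arc from $x$ to $z$. Formula \eqref{eq:det} does not mention a period, and it is the one we shall carry over. Two examples show what can go wrong.

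\begin{ex}\label{ex:sn}
Consider $\dot\vartheta=1-\cos\vartheta$, $\dot r=r-r^3$ in the punctured plane. The unit circle attracts, and the only invariant measure has exponents $0$ and $-2$. Yet all orbits converge to one equilibrium, so there is no asymptotic phase.
\end{ex}

\begin{ex}\label{ex:arnold}
There are analytic circle diffeomorphisms with irrational rotation number and singular invariant measure \cite{VIA}. Realize one as the period map of a forced equation $\dot\vartheta=v(t,\vartheta)$, add $\dot r=r-r^3$, and regard the phase of the forcing as the noise. Then (b) holds, but no $C^1$ phase turns the dynamics into rotations. Thus part 2 of Theorem~A fails for general noise.
\end{ex}

\section{Hyperbolicity of random cycles}\label{sec:cycles}

\subsection{Setting and Lyapunov exponents}

We use the language of \cite{Arn}. Let $\theta$ be an ergodic measurable flow on a standard probability space $(\Omega,\mathcal F,\P)$. Let $\varphi_t^\omega=\varphi(t,\omega,\cdot)$, $t\ge0$, be a cocycle of $C^k$ local diffeomorphisms of an open set $\cX\subset\R^m$, continuous in $(t,x)$. The skew product flow is $\Theta_t(\omega,x)=(\theta_t\omega,\varphi_t^\omega x)$.

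\begin{defn}
A \emph{$C^1$ random cycle} is a family $A(\omega)=\gamma_\omega(\T)$, where the $C^1$ embeddings $\gamma_\omega:\T\to\cX$ depend measurably on $\omega$, such that almost surely every $\varphi_t^\omega$ restricts to an orientation preserving diffeomorphism $A(\omega)\to A(\theta_t\omega)$.
\end{defn}

We fix such a cycle and assume throughout:
\begin{itemize}
\item[(I)] There are $\delta\in(0,1)$ and a random variable $L\ge2$ with $\E\log L<\infty$ such that, for $x\in A(\omega)$ and $t\in[0,1]$, the ball $B(x,1/L)$ lies in $\cX$; on this ball the derivatives of $\varphi_t^\omega$ of orders $1,\dots,k$ and the $\delta$-H\"older constant of $\D^k\varphi_t^\omega$ are at most $L$; and $\|\D\varphi^\omega_t(x)^{-1}\|\le L$.
\end{itemize}
For a stochastic differential equation with smooth coefficients whose cycles lie in a compact forward invariant set, (I) follows from the moment estimates for stochastic flows \cite[Chapter 4]{Kun}. It also allows unbounded multiplicative noise together with a cubic drift; see Section~\ref{sec:counter}. We impose no integrability on the length or the shape of $A(\omega)$.

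Let $e(\omega,x)$ be the positive unit tangent of $A(\omega)$ at $x$. Put $J_t(\omega,x)=|\D\varphi_t^\omega(x)e|$. Let $Q_t(\omega,x)$ be the restriction of $\D\varphi_t^\omega(x)$ to $e^\perp$, followed by orthogonal projection to the normal space at the image point. Both are cocycles over $\Theta$. Fix an ergodic invariant measure $\mu=\mu_\omega(\rmd x)\P(\rmd\omega)$ carried by $A$, and set
\[
\lpar=\int\log J_1\,\rmd\mu,\qquad \lperp=\inf_n\frac1n\int\log\|Q_n\|\,\rmd\mu .
\]
Since $\D\varphi$ is block triangular, its Lyapunov spectrum consists of $\lpar$ and the exponents of $Q$, of which $\lperp$ is the largest. The corresponding \emph{uniform} rates are
\[
a=\inf_n\frac1n\E\sup_{x\in A(\omega)}|\log J_n|,\qquad
-b=\inf_n\frac1n\E\sup_{x\in A(\omega)}\log\|Q_n\| .
\]
By Kingman's theorem, these are also the almost sure limits of the same expressions without $\E$.

The \emph{basin} is $\cB(\omega)=\{y:\dist(\varphi_t^\omega y,A(\theta_t\omega))\to0\}$. For $c\ge0$ put
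\[
W^c(\omega,x)=\Big\{y:\limsup_{t\to\infty}\tfrac1t\log|\varphi_t^\omega y-\varphi_t^\omega x|<-c\Big\}.
\]
We call $W=W^0$ the \emph{isochron} of $x$. In \cite{EK}, isochrons are described both by exponential and by plain convergence. Theorem~\ref{thm:map} includes the equality of the two.

The map $\Theta_t$ is ergodic for all but countably many $t$ \cite{PS}. After shortening the unit of time, which preserves (I), we may therefore assume that every $\Theta_n$, $n\ge1$, is ergodic. Along a fixed $\omega$ we write
\[
f_n=\varphi_1^{\theta_n\omega},\quad f^n=\varphi_n^\omega,\quad f=f^1,\quad y_n=f^ny,\quad A_n=A(\theta_n\omega),\quad L_n=L(\theta_n\omega).
\]
The letter $C$ denotes finite random variables that may change from line to line. By Birkhoff's theorem, the successive visits $n_j$ to a set of positive measure satisfy
\begin{equation}\label{eq:gaps}
n_{j+1}/n_j\to1,\qquad \prod_{n_j\le i\le n_{j+1}}L_i=\e^{o(n_j)} .
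\end{equation}
For $\alpha>a$, $\beta<b$ and $\eps>0$ we also have
\begin{equation}\label{eq:rates}
J_{n-l}(\theta_l\omega,x)^{\pm1}\le C\e^{\alpha(n-l)+\eps l},\qquad
\|Q_{n-l}(\theta_l\omega,x)\|\le C\e^{-\beta(n-l)+\eps l}
\end{equation}
for all $0\le l\le n$ and $x\in A_l$. To see this, cut $[l,n]$ at the multiples of a large integer $N$, apply Birkhoff's theorem for $\theta_N$ to the full blocks, and use $L_i=\e^{o(i)}$ for the two ends.

\subsection{Sample measures without atoms}

The next lemma is an elementary relative of the random semi-uniform ergodic theorem \cite{Cao}.

\begin{lem}\label{lem:unif}
Suppose that $\mu_\omega$ almost surely has no atoms.
\begin{enumerate}
\item Let $F(\omega,x)$ be measurable and continuous in $x\in A(\omega)$, with $\E\sup_x|F|<\infty$, and let $N\ge1$. Then almost surely $\frac1j\sum_{i<j}F(\Theta_{iN}(\omega,x))\to\int F\,\rmd\mu$, uniformly in $x\in A(\omega)$.
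\item We have $\lpar=a=0$ and $b=-\lperp$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F_\eta(\omega,x)=\sup\{F(\omega,z):\mu_\omega[x,z]<\eta\}$. For $\mu_\omega$-almost every $x$, every arc $[x,z]$ with $z\neq x$ has positive mass. Hence $\int F_\eta\,\rmd\mu\to\int F\,\rmd\mu$ as $\eta\to0$. Since there are no atoms, finitely many points that are Birkhoff generic for $F_\eta$ cut $A(\omega)$ into arcs of mass less than $\eta$. The dynamics preserves the mass of arcs. So the averages of $F$ at any point of such an arc are bounded by the averages of $F_\eta$ at its left endpoint. This gives the uniform upper bound, and $-F$ gives the lower bound.

Taking $F=\log J_1$, we find $\frac1n\log J_n\to\lpar$ uniformly. Thus $A_n$ has length $\e^{n\lpar+o(n)}$. The law of this length does not depend on $n$, so $\lpar=0$ and $a=0$. Taking $F=\log\|Q_N\|$ with $N$ large gives $-b\le\lperp$. The reverse inequality is clear.
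\end{proof}

\subsection{White noise and the absence of atoms}

We say that \emph{the noise is white} if $\Omega$ is two-sided Wiener space with its shift, $\varphi_t^\omega$ is $\mathcal F_0^t$-measurable, and $\gamma_\omega$ and $\mu_\omega$ are $\mathcal F_{-\infty}^0$-measurable. This is the usual situation of a pullback attractor and its Markov measure \cite[Appendix A]{EK}. The past $\omega^-$ and the future $\omega^+$ are independent, and $W(\omega,x)$ depends only on $(\omega^+,x)$. Under $\mu$, the point $x$ has law $\rho=\E\mu_\omega$ and is independent of $\omega^+$. By martingale convergence,
\begin{equation}\label{eq:pull}
(\varphi_n^{\theta_{-n}\omega})_*\rho=\E[\mu_\omega\mid\mathcal F_{-n}^0]\longrightarrow\mu_\omega\quad\text{weakly, almost surely.}
\end{equation}

\begin{thm}\label{thm:noatoms}
If the noise is white, $\rho$ has a density, and $\lperp<0\le\lpar$, then $\mu_\omega$ almost surely has no atoms.
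\end{thm}

The proof compares cycles that come from different pasts. We need two lemmas.

\begin{lem}\label{lem:forget}
Let $Z$ be a measurable map from $\Omega$ to a separable metric space. If $\omega$ and $\omega'$ both have law $\P$ and share their future, then $d(Z(\theta_n\omega),Z(\theta_n\omega'))\to0$ in probability.
\end{lem}

\begin{proof}
Approximate $Z$ in probability by an $\mathcal F_{-s}^{s}$-measurable map. For $n\ge s$, that map takes the same value at $\theta_n\omega$ and $\theta_n\omega'$.
\end{proof}

By Theorem~\ref{thm:ruelle}, the isochron of a $\mu$-typical point $x$ is described in a ball $B(x,\varrho)$ by an equation $g=0$, where $\varrho$ and $g$ depend measurably on $(\omega^+,x)$. If $\lpar\ge0$, the tangent $e(\omega,x)$ is not a stable vector, so $\rmd g(x)e\ne0$.

\begin{lem}\label{lem:cross}
Let $\lperp<0\le\lpar$. On one probability space, let $(\omega^i,x^i)$, $i=1,2,3$, each have law $\mu$, and let $\omega,\omega'$ each have law $\P$. Suppose that all five noise paths share their future. Then almost surely each $W(\omega,x^i)$ meets $A(\omega)$ in exactly one point and $A(\omega')$ in exactly one point. The two triples of intersection points have the same coincidences and the same cyclic order.
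\end{lem}

\begin{proof}
By Lemma~\ref{lem:forget}, along a deterministic sequence of times $n$ the $C^1$ distances between the five parametrized cycles tend to zero almost surely. Consider the data $(\gamma,x,\varrho,g)$ at $\Theta_n(\omega^i,x^i)$. Their law does not depend on $n$. It is carried by the Borel set where $\gamma$ is an embedding through $x$, $\varrho>0$, and $g\circ\gamma$ has a simple zero at $\gamma^{-1}(x)$. By inner regularity and Fatou's lemma, there is almost surely a further subsequence along which the data converge within this set, for $i=1,2,3$. The limit curve $\gamma$ is common to all three. Write $x^i_n\to\gamma(s_i)$ and $g^i_n\to g^i$.

For $u\in[0,1]$ put $\gamma_n^u=(1-u)\gamma_{\theta_n\omega}+u\gamma_{\theta_n\omega'}$. Then $g_n^i\circ\gamma_n^u\to g^i\circ\gamma$ in $C^1$, uniformly in $u$. So for large $n$ this function has exactly one zero $s_{i,n}(u)$ in a fixed small neighbourhood of $s_i$. The zero is continuous in $u$, and $\gamma_n^u(s_{i,n}(u))\in W(\theta_n\omega,x_n^i)$.

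Taking $u=0,1$ and pulling back along the cycles gives the intersection points. By Theorem~\ref{thm:ruelle}(iii), any intersection point is mapped to this zero for all large $n$ in the subsequence, so it is unique. Finally, if $s_{i,n}(u)=s_{j,n}(u)$ for some $u$, then the two isochrons coincide, and so do their intersection points on both cycles. If no such collision occurs, the cyclic order is the same at $u=0$ and $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noatoms}]
By a \emph{sample} we mean a point drawn from the sample measure of a fresh, independent past. A sample has law $\rho$, and together with its past and any given future it forms a pair with law $\mu$.

By Lemma~\ref{lem:cross}, for $\P\times\rho$-almost every $(\omega,y)$ the isochron of $y$ meets $A(\omega)$ in a single point $\pi_\omega y$. Put
\[
\nu_\omega=(\pi_\omega)_*\rho,\qquad \nu=\nu_\omega(\rmd x)\P(\rmd\omega).
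\]
Typical isochrons lie in countable unions of $C^1$ hypersurfaces, and $\rho$ has a density. Hence $\nu_\omega$ has no atoms. We shall prove that $\nu=\mu$. For $x\in A(\omega)$ define
\[
M_\eps(\omega,x)=\operatorname*{ess\,sup}_{z:\ \nu_\omega[x,z]<\eps}\ \frac{\nu_{\theta_1\omega}[fx,fz]}{\nu_\omega[x,z]},
\]
where the essential supremum refers to $\nu_\omega(\rmd z)$. If $M_\eps$ is finite, then
\begin{equation}\label{eq:M}
\nu_{\theta_1\omega}[fx,fz]\le M_\eps(\omega,x)\,\nu_\omega[x,z]\quad\text{for every $z$ with }\nu_\omega[x,z]<\eps,
\end{equation}
since such an arc lies in arcs of nearly the same mass with typical right endpoint.

\emph{Step 1: $M_\eps$ has the same law under $\mu$ and under $\nu$.}
Let $(\omega',x')$ have law $\mu$. Let $\omega$ have the same future and an independent past, and put $x=\pi_\omega x'$. Given $\omega$, the point $x'$ has law $\rho$, so $(\omega,x)$ has law $\nu$. Take independent samples $z$ and $w$. Apply Lemma~\ref{lem:cross} to $(x',w,z)$, and, for the paths $\theta_1\omega$ and $\theta_1\omega'$, to $(fx',w,fz)$. Integrating over $w$ gives, almost surely,
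\[
\nu_\omega[x,\pi_\omega z]=\nu_{\omega'}[x',\pi_{\omega'}z],\qquad
\nu_{\theta_1\omega}[fx,f\pi_\omega z]=\nu_{\theta_1\omega'}[fx',f\pi_{\omega'}z].
\]
Taking the essential supremum over $z$ yields $M_\eps(\omega,x)=M_\eps(\omega',x')$.

\emph{Step 2: for $\mu$-almost every $(\omega,x)$ there is $c(\omega,x)>0$ such that}
\begin{equation}\label{eq:lower}
\nu_\omega[x,z]\ge c(\omega,x)\,(\operatorname{length}[x,z])^m\quad\text{for all }z\in A(\omega).
\end{equation}
Given $\omega^+$, the law of $x$ has a density. So almost surely this density is positive and approximately continuous at $x$, and $y\mapsto(\varrho_y,g_y)$ is approximately continuous at $x$. We may assume $\rmd g_x(x)e>0$.

Let $[x,z]$ have small length $s$, so that $z=x+se+o(s)$. Consider the ball $B(x+\frac s2e,\eta s)$, with $\eta$ small and fixed. On at least half of its volume, the density and the data $(\varrho_y,g_y)$ are close to their values at $x$. For such $y$, the equation $g_y(y)=0$ and the mean value theorem give $g_y(x)<0<g_y(z)$. Thus $g_y$ has a zero on $[x,z]\subset B(y,\varrho_y)$, and $\pi_\omega y\in[x,z]$ for almost all of these $y$. This proves \eqref{eq:lower} for short arcs. Decreasing $c$ gives it for all arcs.

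\emph{Step 3: $\int\log M_\eps\,\rmd\mu\ge0$ for every $\eps\in(0,1)$.}
Let $H:A(\omega)\to\T$ be a distribution function of $\nu_\omega$, and let $\tau_\omega$ be the image of $\nu_{\theta_1\omega}$ under $H\circ(f|_{A(\omega)})^{-1}$. Then $H_*\nu_\omega$ is Lebesgue measure, and
\begin{equation}\label{eq:max}
M_\eps(\omega,x)\le\sup_{0<u<\eps}\frac{\tau_\omega[Hx,Hx+u]}{u}.
\end{equation}
The weak type maximal inequality gives $\log^+M_\eps\in L^1(\nu)$. By Step 1, also $\log^+M_\eps\in L^1(\mu)$.

Suppose that $\int\log M_\eps\,\rmd\mu<0$. For typical $(\omega,x)$, the products $\prod_{i<n}M_\eps(\Theta_i(\omega,x))$ then decay exponentially. Choose $z\ne x$ so close to $x$ that $\nu_\omega[x,z]$ times each of these products is less than $\eps$. By \eqref{eq:M} and induction, $\nu_{\theta_n\omega}[x_n,z_n]$ decays exponentially. By \eqref{eq:lower}, so does the length of $[x_n,z_n]$ along the visits of $\Theta_n(\omega,x)$ to a set where $c$ is bounded below. By \eqref{eq:gaps} and (I), the length decays exponentially at all times. Hence $W(\omega,x)$ meets $A(\omega)$ in both $x$ and $z$, which contradicts Lemma~\ref{lem:cross}.

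\emph{Step 4: conclusion.}
Let $j_\omega$ be the density of the absolutely continuous part of $\tau_\omega$. As $\eps\to0$, the right side of \eqref{eq:max} decreases to $j_\omega(Hx)$ almost everywhere. Steps 1 and 3 and monotone convergence give $\E\int_\T\log j_\omega\ge0$. Since $\int_\T j_\omega\le1$, Jensen's inequality forces $j_\omega=1$. So $\tau_\omega$ is Lebesgue measure. As $H$ is injective outside countably many fibres, this means $f_*\nu_\omega=\nu_{\theta_1\omega}$.

For bounded Lipschitz $F$ it follows that
\[
\int F\,\rmd\nu_{\theta_n\omega}-\int F\,\rmd(f^n_*\rho)=\int\big(F(f^n\pi_\omega y)-F(f^ny)\big)\,\rho(\rmd y)\longrightarrow0 .
\]
With \eqref{eq:pull}, this shows that $\int F\,\rmd\nu_{\theta_n\omega}-\int F\,\rmd\mu_{\theta_n\omega}\to0$ in probability. This sequence is stationary, so $\nu_\omega=\mu_\omega$.
\end{proof}

\begin{remark}\label{rem:sep}
The proof of \cite[Theorem 4.3]{EK} uses that distinct points of the cycle remain a positive distance apart. For white noise with a unique stationary measure, this implies (b), with or without a density. Indeed, let $m_\omega$ be the image of Lebesgue measure under $\gamma_\omega$. The time averages of $\Theta_tm$ converge narrowly to $\mu$, the only invariant Markov measure \cite[Chapter 1]{Arn}. The functional
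\[
I_\eps(m)=\E\iint\e^{-|x-y|^2/\eps}\,m_\omega(\rmd x)\,m_\omega(\rmd y)
\]
is a squared $L^2$ norm of the Fourier transforms of the $m_\omega$, so it is convex and lower semicontinuous. Hence $I_\eps(\mu)\le\sup_tI_\eps(\Theta_tm)$. By the separation property and dominated convergence, the right side tends to zero with $\eps$. So $\mu_\omega$ has no atoms.
\end{remark}

\section{Random isochrons}\label{sec:iso}

\subsection{The foliation of the basin}

In this subsection the noise is arbitrary. We allow a small tangential rate $a$, so the result also applies to cycles with a slightly negative tangential exponent.

\begin{thm}\label{thm:fol}
There is $\eps_0=\eps_0(k,\delta)\in(0,1)$ such that, if $a<\eps_0b$, the following holds almost surely. The curve $A(\omega)$ is $C^k$, the basin $\cB(\omega)$ is open, and there is a $C^k$ submersion $\pi_\omega:\cB(\omega)\to A(\omega)$ with
\[
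\pi_\omega^{-1}(x)=W^a(\omega,x),\qquad \pi_{\theta_t\omega}\circ\varphi_t^\omega=\varphi_t^\omega\circ\pi_\omega
\]
for all $x\in A(\omega)$ and $t\ge0$. For every $\beta<b$ we have $|\varphi_t^\omega y-\varphi_t^\omega\pi_\omega y|=O(\e^{-\beta t})$, locally uniformly in $y\in\cB(\omega)$.
\end{thm}

\begin{proof}
Fix $\beta<\beta_1<b$ and $\alpha$ with $a<\alpha<\eps_0\beta$. Write $d_n(y)=\dist(y_n,A_n)$ and $U(\omega)=\{d_0<r(\omega)\}$. The random radius $r>0$ will be decreased finitely many times. Constants and $o(n)$ terms do not depend on $y\in U(\omega)$.

\emph{Step 1: attraction.}
We use local Lipschitz constants, in the manner of Le Jan \cite{LJ}. Choose $N$ with $\E\sup_x\log\|Q_N\|<-\beta_1N$. Put $M=L_0\cdots L_{N-1}$ and
\[
\Lambda_\eta(\omega)=\sup\{d_N(y)/d_0(y):0<d_0(y)<\eta/M\}\le M,\qquad 0<\eta\le1 .
\]
Write $y=x+v$, with $x$ a nearest point of $A(\omega)$, so that $v\perp e$. Then $y_N=x_N+se_N+Q_Nv+o(|v|)$, where $e_N$ is the tangent at $x_N$ and $|s|\le M|v|$. Since $A_N$ is a compact $C^1$ curve, $\dist(x_N+se_N,A_N)=o(s)$ uniformly in $x$. Hence $\lim_{\eta\to0}\Lambda_\eta\le\sup_x\|Q_N\|$. By monotone convergence, $\E\log\Lambda_\eta<-\beta_1N$ for some $\eta$.

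Birkhoff's theorem gives $\prod_{i<j}\Lambda_\eta(\theta_{iN}\omega)\le C\e^{-\beta_1jN}$, while $M(\theta_{jN}\omega)=\e^{o(j)}$. If $r$ is small, induction shows that $d_{jN}(y)$ stays below $\eta/M(\theta_{jN}\omega)$. Therefore
\begin{equation}\label{eq:attr}
d_n(y)\le\e^{-\beta_1n+o(n)}d_0(y),\qquad y\in U(\omega).
\end{equation}

\emph{Step 2: an angle that works with positive probability.}
Let $E\subset\Omega$ have positive measure. Choose an embedding $\gamma_*$ in the support of the law of $\gamma_\omega$ on $E$. Extending and smoothing $\gamma_*^{-1}$, we find a smooth map $p:V\to\T$ with bounded derivatives, defined near $\gamma_*(\T)$, such that $p\circ\gamma_*$ is $C^1$ close to the identity. The set
\[
G=\{\omega\in E:\|\gamma_\omega-\gamma_*\|_{C^1}<\eta\}
\]
has positive measure. If $\eta$ is small, then for $\omega\in G$ the map $p|_{A(\omega)}$ is a diffeomorphism with derivative uniformly bounded below. So $q_\omega=(p|_{A(\omega)})^{-1}\circ p$ retracts $V$ onto $A(\omega)$ with uniformly bounded derivative. In particular, $|q_\omega y-y|$ is at most a fixed multiple of $\dist(y,A(\omega))$ near the cycle. Also, nearby points of $A(\omega)$ are joined by an arc whose length is at most a fixed multiple of their distance.

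\emph{Step 3: the projection.}
Take $E=\Omega$, and let $n_j$ be the visits of $\theta_n\omega$ to $G$. On $U(\omega)$ define
\[
\pi^j=(f^{n_j}|_{A(\omega)})^{-1}\circ q_{\theta_{n_j}\omega}\circ f^{n_j}.
\]
By \eqref{eq:attr} and \eqref{eq:gaps}, we have $|y_n-f^n\pi^jy|\le\e^{-\beta_1n+o(n)}d_0(y)$ for $n_j\le n\le n_{j+1}$. So at time $n_{j+1}$ the images of $\pi^jy$ and $\pi^{j+1}y$ are joined by an arc whose length obeys a bound of the same form. Pulling this arc back with \eqref{eq:rates} gives
\begin{equation}\label{eq:cauchy}
|f^n\pi^{j+1}y-f^n\pi^jy|\le C\e^{\alpha(n_{j+1}-n)-\beta n_{j+1}}d_0(y),\qquad 0\le n\le n_{j+1}.
\end{equation}
Thus $\pi^j$ converges uniformly to a retraction $\pi_\omega$. Sum \eqref{eq:cauchy} over $j$, use (I) between integer times, and use that $\pi^1$ is a Lipschitz retraction for the times before $n_1$. This gives
\begin{equation}\label{eq:track}
|\varphi_t^\omega y-\varphi_t^\omega\pi_\omega y|\le C\e^{-\beta t}d_0(y),\qquad t\ge0,\ y\in U(\omega).
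\end{equation}

If $x,x'\in A(\omega)$ and $x'\in W^a(\omega,x)$, then pulling back the short arc at time $n_j$ shows $x=x'$. Here we use \eqref{eq:rates} with a rate close to $a$. Hence $\pi_\omega$ does not depend on our choices. By recurrence, $y\in\cB(\omega)$ if and only if $y_n\in U(\theta_n\omega)$ for some $n$. So the basin is open, and $\pi_\omega$ extends to it by
\begin{equation}\label{eq:ext}
\pi_\omega=(f^n|_{A(\omega)})^{-1}\circ\pi_{\theta_n\omega}\circ f^n .
\end{equation}
The same formula, started at a real time $t\le n$, defines $\pi_{\theta_t\omega}$. The fibres are the sets $W^a$, which implies equivariance.

\emph{Step 4: derivatives grow slowly.}
From now on $c$ denotes constants depending only on $k$ and $\delta$. Let $y\in U(\omega)$ and $x=\pi_\omega y$. By (I) and \eqref{eq:track},
\[
\|\D f_n(y_n)-\D f_n(x_n)\|\le Cd_0(y)^\delta\e^{-\delta\beta n/2}.
\]
Lemma~\ref{lem:pert} and \eqref{eq:rates} give $\|\D f_{n-1}(y_{n-1})\cdots\D f_l(y_l)\|\le C\e^{\alpha n}$ and, for unit vectors $v$,
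\begin{equation}\label{eq:cone}
\Big|\frac{\D f^n(y)v}{J_n(\omega,x)}-e(\Theta_n(\omega,x))\Big|\le C\big(d_0(y)^\delta+|v-e(\omega,x)|\big),\qquad J_n\ge C^{-1}\e^{-\alpha n}.
\end{equation}

For $2\le i\le k$, the tensor $T_n=\D^if^n(y)$ satisfies $T_{n+1}=\D f_n(y_n)T_n+R_n$. Here $R_n$ is a polynomial in the derivatives of $f_n$ at $y_n$ and the lower derivatives of $f^n$ at $y$. Variation of constants and induction on $i$ give $\|T_n\|\le C\e^{c\alpha n}$.

Now let $y,y'$ lie in a ball $B$ of radius $r$ centred on $A(\omega)$. By (I), we have $\|\D^if_n(y_n)-\D^if_n(y'_n)\|\le4L_n^2|y_n-y_n'|^\delta$ for $1\le i\le k$. So the differences $\D^if^n(y)-\D^if^n(y')$ satisfy the same recursion, with forcing at most $C\e^{c\alpha n}|y-y'|^\delta$ by induction on $i$. Altogether,
\begin{equation}\label{eq:high}
\|\D f^n\|_{C^{k-1,\delta}(B)}\le C\e^{c\alpha n}.
\end{equation}

\emph{Step 5: smoothness of the cycle.}
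Apply Step 2 anew, to a set $E$ on which $1/r$ and the constants in \eqref{eq:track}, \eqref{eq:cone} and \eqref{eq:high} are bounded. Choose a smooth curve $\gamma_0$ within $C^1$ distance $\eta$ of $\gamma_*$. For typical $\omega\in G$, let $\omega_j=\theta_{-l_j}\omega$ be the successive backward visits to $G$, and put $\Gamma_j=\varphi_{l_j}^{\omega_j}\circ\gamma_0$.

As $\eta\to0$, the curves $\pi_{\omega_j}\circ\gamma_0$ become close to $\gamma_*$, uniformly in $j$. So they have degree one in $A(\omega_j)$, and the unit tangent of $\gamma_0$ at $s$ is close to $e(\omega_j,\pi_{\omega_j}\gamma_0(s))$. By \eqref{eq:track} and \eqref{eq:cone}, for small fixed $\eta$ and large $j$, the map $p\circ\Gamma_j$ has degree one and derivative at least $C^{-1}\e^{-\alpha l_j}$. We can therefore compare $u_j=\Gamma_j\circ(p\circ\Gamma_j)^{-1}$ with $u=(p|_{A(\omega)})^{-1}=q_\omega\circ u_j$. From \eqref{eq:track}, \eqref{eq:high} and the chain rule,
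\[
\|u_j-u\|_{C^0}\le C\e^{-\beta l_j},\qquad \|u_j\|_{C^{k,\delta}}\le C\e^{c\alpha l_j}.
\]
Interpolation between $C^0$ and $C^{k,\delta}$ gives
\[
\|u_{j+1}-u_j\|_{C^{k,\delta/2}}\le C\exp\Big(-\frac{\delta\beta\, l_j}{2(k+\delta)}+c\alpha\, l_{j+1}\Big).
\]
Since $l_{j+1}/l_j\to1$, this is summable if $\eps_0$ is small. Hence $A(\omega)$ is $C^{k,\delta/2}$ for almost every $\omega\in G$. By invariance and ergodicity, the same holds for almost every $\omega$.

\emph{Step 6: smoothness of the projection.}
Identify $A(\omega)$ with $\T$ by a $C^{k,\delta/2}$ parametrization. With $p$ as in Step 3, we have $\pi^j=(p\circ f^{n_j}|_{A(\omega)})^{-1}\circ p\circ f^{n_j}$. By \eqref{eq:cone} and \eqref{eq:high}, $\|\pi^j\|_{C^{k,\delta/2}(B)}\le C\e^{c\alpha n_j}$. Interpolating with \eqref{eq:cauchy} at $n=0$ gives convergence in $C^k$, if $\eps_0$ is small. A $C^k$ retraction is a submersion near its image. By recurrence and \eqref{eq:ext}, $\pi_\omega$ is a $C^k$ submersion on all of $\cB(\omega)$.
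\end{proof}

\begin{proof}[Proof of Theorem A, part 1]
By Theorem~\ref{thm:noatoms}, (a) implies (b). By Lemma~\ref{lem:unif}, (b) implies $\lpar=a=0$ and $b=-\lperp>0$. So Theorem~\ref{thm:fol} applies. Let $\ell_\omega:A(\omega)\to\T$ be normalized arc length measured from $\gamma_\omega(0)$. On the cycles the cocycle extends to negative times, and we put
\[
\phi(y,\omega,s)=s+\ell_{\theta_{-s}\omega}(\varphi_{-s}^\omega\pi_\omega y)\in\T .
\]
This map is $C^k$ in $y$, its level sets are the isochrons, and $\phi(\varphi_s^\omega y,\theta_s\omega,s)=\phi(y,\omega,0)+s$.
\end{proof}

\subsection{The stationary isochron map}

We now assume that the noise is white, that $\lperp<0$, that $\mu_\omega$ has no atoms, and that
\begin{itemize}
\item[(K)] there is a Borel set $K$ such that almost surely $A(\omega)\subset K\subset\cB(\omega)$ and $\varphi_t^\omega K\subset K$ for all $t\ge0$.
\end{itemize}
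For instance, $K=\cX$ will do if the cycle attracts every point. Following \eqref{eq:det}, we define
\[
h_\omega(x)=\mu_\omega[\gamma_\omega(0),x]\in\T,\qquad \xi_\omega=h_\omega\circ\pi_\omega .
\]
The invariance of $\mu$ gives, for each $t\ge0$ and almost surely,
\begin{equation}\label{eq:rot}
\xi_{\theta_t\omega}\circ\varphi_t^\omega=\xi_\omega+\zeta(t,\omega)
\end{equation}
for some $\zeta(t,\omega)\in\T$. So far $h_\omega$ is only continuous and monotone.

\begin{thm}\label{thm:map}
Under these assumptions the following holds almost surely.
\begin{enumerate}
\item The map $h_\omega$ is a $C^k$ diffeomorphism, and $\xi_\omega$ is a $C^k$ submersion. Its level set through $x\in A(\omega)$ is $W(\omega,x)=\{y:|\varphi_t^\omega y-\varphi_t^\omega x|\to0\}$.
\item For $x,y\in\cB(\omega)$, the difference $\xi_\omega(y)-\xi_\omega(x)$ depends only on $\omega^+$. It equals $\rho(\pi_\omega^{-1}[\pi_\omega x,\pi_\omega y])$ modulo $1$.
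\item Let $\xi'_\omega:\cB(\omega)\to\T$ be a measurable family of continuous maps, of degree one on $A(\omega)$, which satisfies \eqref{eq:rot} for some $\zeta'$. Then $\xi'_\omega-\xi_\omega$ is constant.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: changing the past.}
Let $\omega,\tilde\omega$ be independent and put $\omega'=(\tilde\omega^-,\omega^+)$. Then $A(\omega')=A(\tilde\omega)$ and $h_{\omega'}=h_{\tilde\omega}$. By (K), each of $A(\omega)$ and $A(\omega')$ lies in the basin of the other. So the basins agree, and $\pi_\omega:A(\omega')\to A(\omega)$ is a $C^k$ diffeomorphism with inverse $\pi_{\omega'}$. We claim that almost surely
\begin{equation}\label{eq:hol}
\xi_\omega-h_{\tilde\omega}\quad\text{is constant on }A(\tilde\omega).
\end{equation}

Apply Lemma~\ref{lem:forget} to $Z(\omega)=(\gamma_\omega,h_\omega\circ\gamma_\omega)$. As in Lemma~\ref{lem:cross}, there is almost surely a sequence of times along which $Z(\theta_n\omega)$ and $Z(\theta_n\omega')$ have a common limit in $C^1\times C^0$, whose first entry is an embedding. For $x'\in A(\omega')$ and $x=\pi_\omega x'$ we have $|x_n-x'_n|\to0$. Hence $h_{\theta_n\omega}(x_n)-h_{\theta_n\omega'}(x_n')\to0$ along this sequence. By \eqref{eq:rot},
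\[
h_\omega(x)-h_{\omega'}(x')=\lim\big(\zeta(n,\omega')-\zeta(n,\omega)\big),
\]
which does not depend on $x'$. This proves \eqref{eq:hol}. It also shows that $\xi_\omega-\xi_{\omega'}$ is constant, so differences of $\xi_\omega$ depend only on the future.

\emph{Step 2: every rotation is realized by a $C^k$ map.}
Fix a typical $\omega$. Let $\Sigma$ be the set of $z\in\T$ for which some surjective $C^k$ map $\Phi:A(\omega)\to A(\omega)$ satisfies $h_\omega\circ\Phi=h_\omega+z$. This set is closed under addition. By (K), for typical $\tilde\omega$ the maps
\[
\Phi_s=\pi_\omega\circ\varphi_s^{\tilde\omega}\circ(\pi_\omega|_{A(\tilde\omega)})^{-1}
\]
are defined for all $s\ge0$. They are $C^k$ and homotopic to $\Phi_0=\mathrm{id}$, hence surjective. Use \eqref{eq:hol} for $\tilde\omega$ and for $\theta_s\tilde\omega$, together with \eqref{eq:rot}. This gives $h_\omega\circ\Phi_s=h_\omega+z(s)$ for rational $s$. By continuity the identity holds for all $s$, with $z$ continuous and $z(0)=0$.

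If $z$ vanished identically for almost every $\tilde\omega$, the function $(\tilde\omega,x)\mapsto\xi_\omega(x)$ would be $\Theta$-invariant, hence $\mu$-almost surely constant. But by \eqref{eq:hol} it is uniformly distributed on $\T$. So $\Sigma$ contains an interval, and therefore $\Sigma=\T$.

\emph{Step 3: smoothness.}
Let $Y$ be the countable set of values whose fibre under $h_\omega$ is not a single point. A surjective $\Phi$ with $h_\omega\circ\Phi=h_\omega+z$ maps the fibre over $y-z$ onto the fibre over $y$. Hence $Y-z\subset Y$ for all $z$, and $Y$ is empty. Thus $h=h_\omega$ is a homeomorphism, and the maps $R_z=h^{-1}\circ(h+z)$ form a group of $C^k$ diffeomorphisms.

Identify $A(\omega)$ with $\T$ by a $C^k$ parametrization. The function $z\mapsto\|R_z\|_{C^k}$ is finite and lower semicontinuous. By Baire's theorem it is bounded on some interval, and by the group law it is bounded on $\T$. For lifts to $\R$, the classical averaging identity (cf.\ \cite{Her}) reads
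\[
\int_0^1R_z(x)\,\rmd z=\int_{h(x)}^{h(x)+1}h^{-1}(u)\,\rmd u=h(x)+\mathrm{const}.
\]
Differentiating under the integral shows that $h$ is $C^k$ with $h'=\int_0^1R_z'\,\rmd z>0$.

\emph{Step 4: the remaining claims.}
Suppose that the orbits of $y$ and $x\in A(\omega)$ converge to each other. Then $y\in\cB(\omega)$, and the orbit of $x'=\pi_\omega y$ also converges to that of $x$. The difference $h_{\theta_n\omega}(x_n')-h_{\theta_n\omega}(x_n)$ does not depend on $n$. It tends to zero along the visits to a set on which the maps $h_\omega$ are equicontinuous. So $x'=x$, which completes part 1.

By \eqref{eq:hol} we have $(\pi_\omega)_*\mu_{\tilde\omega}=\mu_\omega$. Averaging over $\tilde\omega$ gives $(\pi_\omega)_*\rho=\mu_\omega$, which completes part 2.

For part 3, the same recurrence argument shows that $\xi'_\omega=\xi'_\omega\circ\pi_\omega$. On $A(\omega)$, the map $\xi'_\omega-h_\omega$ has degree zero, so it has a real lift. Subtract the $\mu_\omega$-mean of this lift. By \eqref{eq:rot} the resulting function is $\Theta$-invariant, so it vanishes $\mu$-almost everywhere. It is continuous and $\mu_\omega$ has full support, so it vanishes on all of $A(\omega)$.
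\end{proof}

This proves part 2 of Theorem~A.

\subsection{The mean return time phase as an expectation}

\subsubsection{The identity for the stationary map}

We keep the assumptions of Theorem~\ref{thm:map} and let $K$ be compact. For a continuous map $v:K\to\T$ and a path $c$ in $K$, let $[v]_c\in\R$ be the increment of a continuous lift of $v\circ c$. Let $S_t^v(x)$ be this increment along the trajectory $(\varphi_s^\omega x)_{0\le s\le t}$.

\begin{defn}
A \emph{mean return time phase} with frequency $\varpi\in\R$ is a continuous map $v:K\to\T$, of degree one on almost every $A(\omega)$, such that $\E S_t^v(x)=\varpi t$ for all $x\in K$ and $t\ge0$.
\end{defn}

For a diffusion with generator $\mathcal L$ and for $v\in C^2$, Dynkin's formula turns this condition into $\mathcal Lv=\varpi$. This is the equation of \cite{CLT}, whose jump condition is expressed by the values in $\T$. No reflecting boundary is needed, because $K$ is invariant.

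\begin{thm}\label{thm:mrt}
There is a mean return time phase $\bar\xi$, unique up to an additive constant. It has the following properties.
\begin{enumerate}
\item For every path $c$ in $K$, the increment $[\xi_\omega]_c$ has exponential tails, and $\E[\xi_\omega]_c=[\bar\xi]_c$.
\item Almost surely, $\xi_\omega(y)-\xi_\omega(x)=\lim_{t\to\infty}\big(\bar\xi(\varphi_t^\omega y)-\bar\xi(\varphi_t^\omega x)\big)$, uniformly in $x,y\in K$.
\item If $\varpi>0$, then for every $x\in K$ the time $\tau=\inf\{t:S_t^{\bar\xi}(x)=1\}$ needed for one full turn has mean $1/\varpi$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a deterministic reference phase.}
By \eqref{eq:hol} and Fubini's theorem, we can fix $\omega_0$ such that $\chi=\xi_{\omega_0}|_K$ differs from $h_\omega$ by a constant on almost every $A(\omega)$. For $x,y\in A(\omega)$ we then have
\[
\chi(\varphi_t^\omega y)-\chi(\varphi_t^\omega x)=h_\omega(y)-h_\omega(x),
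\]
first for rational $t$ and then for all $t\ge0$. Since $\chi$ is uniformly continuous, Theorem~\ref{thm:fol} gives
\begin{equation}\label{eq:limit}
\chi(\varphi_t^\omega y)-\chi(\varphi_t^\omega x)\longrightarrow\xi_\omega(y)-\xi_\omega(x)\quad\text{uniformly on }K^2 .
\end{equation}
Put $Z_t(x,y)=S_t^\chi(y)-S_t^\chi(x)$. This function is continuous in $(t,x,y)$, and by \eqref{eq:limit} it converges uniformly modulo $1$. So it converges uniformly in $\R$, to a continuous function $\Delta_\omega(x,y)$ that depends only on $\omega^+$. For a path $c$ from $x$ to $y$ we have
\begin{equation}\label{eq:Delta}
[\xi_\omega]_c=[\chi]_c+\Delta_\omega(x,y),\qquad
\Delta_\omega(x,y)=Z_t(x,y)+\Delta_{\theta_t\omega}(\varphi_t^\omega x,\varphi_t^\omega y).
\end{equation}

\emph{Step 2: exponential tails.}
The supremum of $|Z_t(x,y)|$ over all $t,x,y$ is almost surely finite. Choose $M$ such that it is less than $M$ with probability at least $1/2$. The process $(\varphi_t^\omega x,\varphi_t^\omega y,Z_t)$ is Markov, has continuous paths and depends continuously on its starting point. So it is strong Markov. Restarting it at the times when $|Z_t|$ first reaches $M,2M,\dots$ gives
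\begin{equation}\label{eq:tails}
\P\big(\sup\nolimits_t|Z_t(x,y)|\ge jM\big)\le2^{-j}\quad\text{for all }x,y\in K .
\end{equation}
The same argument gives exponential tails for $\sup_{t\le1}|S_t^\chi(x)|$, uniformly in $x$.

\emph{Step 3: existence.}
Fix $x_0\in K$ and put $w(y)=\E\Delta_\omega(x_0,y)$. By \eqref{eq:tails} and uniform integrability, $w$ is continuous, and $\E\Delta_\omega(x,y)=w(y)-w(x)$. Define $\bar\xi=\chi+w$. The first identity in \eqref{eq:Delta} gives property 1.

In the second identity, $\Delta_{\theta_t\omega}$ is independent of $\varphi_t^\omega$. Taking expectations, we obtain
\[
w(y)-w(x)=\E Z_t(x,y)+\E w(\varphi_t^\omega y)-\E w(\varphi_t^\omega x).
\]
This says that $\E S_t^{\bar\xi}(x)$ does not depend on $x$. By the Markov property it is additive in $t$, and by Step 2 it is locally bounded. So it equals $\varpi t$ for some $\varpi$.

For almost every past and almost every future, $\Delta_\omega$ vanishes on $A(\omega)^2$. Averaging over the future shows that $w$ is constant on almost every $A(\omega)$. Hence Step 1 applies with $\bar\xi$ in place of $\chi$, and \eqref{eq:limit} becomes property 2.

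\emph{Step 4: uniqueness.}
Let $v$ be another mean return time phase, with frequency $\varpi'$. The map $v-\bar\xi$ is homotopic to $(v-\bar\xi)\circ f^n$. For large $n$ this is uniformly close to $(v-\bar\xi)\circ f^n\circ\pi_\omega$, which factors through a circle map of degree zero. So $v-\bar\xi$ has a continuous lift $u:K\to\R$, and $\E u(\varphi_t^\omega x)=u(x)+(\varpi'-\varpi)t$. Since $u$ is bounded, $\varpi'=\varpi$. Then
\[
u(x)=\E\,\frac1n\sum_{i<n}u(x_i)\longrightarrow\int u\,\rmd\rho
\]
by Lemma~\ref{lem:unif} and Theorem~\ref{thm:fol}. Thus $u$ is constant.

\emph{Step 5: the return time.}
Write $S_t=S_t^{\bar\xi}(x)$. By the Markov property, $S_t-\varpi t$ is a continuous martingale. So $\varpi\,\E(\tau\wedge t)=\E S_{\tau\wedge t}\le1$, and $\E\tau<\infty$. Moreover,
\[
\sup_{t\le\tau}|S_t|\le\sum_{n\ge0}\mathbf 1_{\{\tau>n\}}\sup_{t\le1}|S_{n+t}-S_n|,
\]
and the right side is integrable by Step 2 and the Markov property. Dominated convergence gives $\varpi\,\E\tau=1$.
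\end{proof}

This completes the proof of Theorem~A.

\subsubsection{Failure of the identity for the non-autonomous map}\label{sec:counter}

The question in \cite{EK} concerns a different parametrization of the isochrons. We test it on the last example of \cite[Section 4.3]{EK}, without angular noise:
\begin{equation}\label{eq:ex}
\rmd\vartheta=v(r)\,\rmd t,\qquad \rmd r=(r-r^3)\,\rmd t+\sigma r\circ\rmd W_t,\qquad v(r)=\kappa-1+r^2,
\end{equation}
where $\kappa>1$ and $\sigma>0$. On $\cX=\mathbb C\setminus\{0\}$ the cocycle is
\[
\varphi_t^\omega(z)=z\,\e^{t+\sigma W_t+\mathrm i(\kappa-1)t}\Big(1+2|z|^2\int_0^t\e^{2s+2\sigma W_s}\rmd s\Big)^{(\mathrm i-1)/2}.
\]
The cycle is the circle whose radius $r^*(\omega)$ is the stationary radial solution. This radius has a density $P(r)$ proportional to $r^{2/\sigma^2-1}\e^{-r^2/\sigma^2}$, so $\E v(r^*)=\kappa$. The explicit formula shows that (I) holds for all $k$, without a cut-off of the noise.

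The function $\Psi=\vartheta+\log r$ satisfies $\rmd\Psi=\kappa\,\rmd t+\sigma\,\rmd W_t$. Its level sets are therefore the isochrons, and $\xi_\omega=\Psi/2\pi$ up to a constant. In units of time, the mean return time phase found in \cite{EK} is $\bar\phi=\Psi/\kappa$ modulo $\bar T=2\pi/\kappa$. So the identity of Theorem~\ref{thm:mrt} holds here as well.

The isochron map of \cite{EK} at time zero is the number $\tilde\phi(y,\omega)\in[0,T(\omega))$ determined by
\[
\int_{-\tilde\phi}^0v(r^*(\theta_s\omega))\,\rmd s=\Psi(y)-\log r^*(\omega)\mod2\pi,\qquad
\int_{-T(\omega)}^0v(r^*(\theta_s\omega))\,\rmd s=2\pi .
\]

\begin{prop}
For \eqref{eq:ex}, the function $\E\tilde\phi-\bar\phi$ is not constant modulo $\bar T$. Moreover $\E T>\bar T$. Hence the identity also fails for the continuous lift of $\tilde\phi$ that gains $T(\omega)$ per turn.
\end{prop}

\begin{proof}
We have $T\le2\pi/(\kappa-1)$. Since $r^*$ has a density, $\tilde\phi(\cdot,\omega)$ is almost surely continuous at any given point. So $\E\tilde\phi$ is a continuous real function on the punctured plane. It has degree zero as a map to $\R/\bar T\mathbb Z$, whereas $\bar\phi$ has degree one.

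The stationary radial diffusion is reversible, so we may compute $\E T$ in forward time. Use the angle as a new time variable. The time-changed radial process is a one-dimensional diffusion with invariant probability density $q=vP/\kappa$, and its semigroup $(U_s)$ is self-adjoint on $L^2(q)$. With $g=1/v$ we have $P=\kappa gq$ and $\langle g,1\rangle_q=1/\kappa$. Therefore
\[
\E T=\kappa\int_0^{2\pi}\langle g,U_sg\rangle_q\,\rmd s
=\kappa\int_0^{2\pi}\|U_{s/2}g\|_q^2\,\rmd s
>2\pi\kappa\,\langle g,1\rangle_q^2=\bar T .
\]
The inequality is Cauchy--Schwarz. It is strict for small $s$ because $g$ is not constant.
\end{proof}

\section{Conclusion}

Under white noise with a stationary density, a vanishing tangential exponent on a normally contracting random cycle forces a smooth foliation by isochrons. When the basin contains a deterministic trapping region, measuring phase by stationary probability makes the dynamics a rigid rotation. When that region is compact, the pathwise phase and the mean return time phase determine each other: one is an expectation and the other a long-time limit.

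We have assumed that the $C^1$ cycle exists, and our proofs do not cover cycles that are only topological circles. It would also be interesting to remove compactness from Theorem~\ref{thm:mrt}, and to find its analogue for $\lpar<0$, where the sample measures are atomic.

\appendix
\section{Tools from smooth ergodic theory}

\subsection{Local stable manifolds}

We use the stable manifold theorem of Ruelle \cite[Theorem 5.1]{Rue} in the following form.

\begin{thm}\label{thm:ruelle}
Let the noise be white, and let exactly $m-1$ Lyapunov exponents of $\mu$, counted with multiplicity, be negative. There are measurable functions $\varrho>0$ and $g\in C^1(\R^m,\R)$ of $(\omega^+,x)$ such that, for $\mu$-almost every $(\omega,x)$:
\begin{itemize}
\item[\textup{(i)}] $g(x)=0$, and $\ker\rmd g(x)$ is the hyperplane of vectors with negative exponent;
\item[\textup{(ii)}] the zeros of $g$ in $B(x,\varrho)$ form a $C^1$ hypersurface contained in $W(\omega,x)$;
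\item[\textup{(iii)}] if $y\in W(\omega,x)$, then $y_n$ lies on the hypersurface belonging to $\Theta_n(\omega,x)$ for all large $n$ in any sequence along which $\varrho(\Theta_n(\omega,x))$ is bounded below.
\end{itemize}
\end{thm}

To obtain this form, apply Ruelle's theorem over the one-sided skew product to the maps $v\mapsto\varphi_1^\omega(x+v)-\varphi_1^\omega(x)$. Let $\ell(\omega^+,x)\le L+1$ be the least integer for which the bounds in (I) hold at $x$. Cutting off the nonlinear part at radius comparable to $1/\ell$ gives maps of the unit ball with log-integrable $C^{1,\delta}$ norm. Exponentially converging orbits eventually do not see the cut-off.

For $\lambda<0$ above all negative exponents, Ruelle's local manifold is
\[
\{y:|y-x|\le\alpha,\ |y_n-x_n|\le\beta\e^{\lambda n}\text{ for all }n\ge0\},
\]
with measurable $\beta>\alpha>0$. Its points converge at every such rate $\lambda$. This gives (iii). Writing the manifold near $x$ as a graph gives $g$ and $\varrho\le\alpha$.

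\subsection{Perturbed products along the cycle}

The following is a simple uniform version of the perturbation results in \cite[Section 4]{Rue}.

\begin{lem}\label{lem:pert}
Let $a<b$ and $c,\eps>0$. There is a finite random variable $C$ with the following property. Let $x\in A(\omega)$ and $D_n=\D f_n(x_n)$, and suppose $\|\tilde D_n-D_n\|\le\eta\e^{-cn}$ with $\eta\le1$. Put
\[
P_{n,l}=\frac{D_{n-1}\cdots D_l}{J_{n-l}(\Theta_l(\omega,x))},\qquad
\tilde P_{n,l}=\frac{\tilde D_{n-1}\cdots\tilde D_l}{J_{n-l}(\Theta_l(\omega,x))}.
\]
Then $\|P_{n,l}\|+\|\tilde P_{n,l}\|\le C\e^{\eps l}$ for $0\le l\le n$, and $\|\tilde P_{n,0}-P_{n,0}\|\le C\eta$.
\end{lem}

\begin{proof}
We may assume $\eps<c/4$. With respect to $\R e\oplus e^\perp$, the matrix $P_{n,l}$ is block triangular with diagonal blocks $1$ and $Q_{n-l}/J_{n-l}$. By \eqref{eq:rates}, the second block has norm at most $C\e^{-c'(n-l)+\eps l/2}$ for some $c'>0$. The off-diagonal block has norm at most $\sum_{i\ge l}L_i^2\,C\e^{-c'(i-l)+\eps l/2}$. Since $L_i=\e^{o(i)}$, we get $\|P_{n,l}\|\le C\e^{\eps l}$.

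Put $E_i=(\tilde D_i-D_i)/J_1(\Theta_i(\omega,x))$. Then
\[
\tilde P_{n,l}=P_{n,l}+\sum_{i=l}^{n-1}P_{n,i+1}E_i\tilde P_{i,l},\qquad \|P_{n,i+1}E_i\|\le C\eta\e^{-ci/2}.
\]
The discrete Gronwall inequality bounds $\tilde P_{n,l}$. The same identity with $l=0$ then bounds the difference.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Arn} L. Arnold. \emph{Random Dynamical Systems}. Springer, 1998.
\bibitem{VIA} V. I. Arnold. Small denominators I. Mappings of the circle onto itself. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961), 21--86.
\bibitem{AV} A. Avila and M. Viana. Extremal Lyapunov exponents: an invariance principle and applications. \emph{Invent. Math.} 181 (2010).
\bibitem{AVW} A. Avila, M. Viana and A. Wilkinson. Absolute continuity, Lyapunov exponents and rigidity I: geodesic flows. \emph{J. Eur. Math. Soc.} 17 (2015), 1435--1462.
\bibitem{Bax} P. H. Baxendale. Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms. \emph{Probab. Theory Related Fields} 81 (1989), 521--554.
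\bibitem{CLT} A. Cao, B. Lindner and P. J. Thomas. A partial differential equation for the mean--return-time phase of planar stochastic oscillators. \emph{SIAM J. Appl. Math.} 80 (2020), 422--447.
\bibitem{Cao} Y. Cao. On growth rates of sub-additive functions for semi-flows: determined and random cases. \emph{J. Differential Equations} 231 (2006), 1--17.
\bibitem{Cr} H. Crauel. Extremal exponents of random dynamical systems do not vanish. \emph{J. Dynam. Differential Equations} 2 (1990), 245--291.
\bibitem{Du} Y. Du. Geometric phase of stochastic oscillators. arXiv:2509.10900.
\bibitem{EK} M. Engel and C. Kuehn. A random dynamical systems perspective on isochronicity for stochastic oscillations. \emph{Comm. Math. Phys.} 386 (2021), 1603--1641. Numbering as in arXiv:1911.08993.
\bibitem{Guck} J. Guckenheimer. Isochrons and phaseless sets. \emph{J. Math. Biol.} 1 (1975), 259--273.
\bibitem{Her} M. Herman. Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.
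\bibitem{Kun} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
\bibitem{Led} F. Ledrappier. Positivity of the exponent for stationary sequences of matrices. In \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986, 56--73.
\bibitem{Led26} F. Ledrappier. Invariance Principle and dynamics. arXiv:2602.21131.
\bibitem{LJ} Y. Le Jan. \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 111--120.
\bibitem{LLB1} J. Li, K. Lu and P. Bates. Normally hyperbolic invariant manifolds for random dynamical systems: Part I -- persistence. \emph{Trans. Amer. Math. Soc.} 365 (2013), 5933--5966.
\bibitem{LLB2} J. Li, K. Lu and P. Bates. Invariant foliations for random dynamical systems. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 3639--3666.
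\bibitem{Mal} D. Malicet. Random walks on $\mathrm{Homeo}(S^1)$. \emph{Comm. Math. Phys.} 356 (2017), 1083--1116.
\bibitem{PLT} A. P\'erez-Cervera, B. Lindner and P. J. Thomas. Quantitative comparison of the mean--return-time phase and the stochastic asymptotic phase for noisy oscillators. \emph{Biol. Cybernet.} 116 (2022), 219--234.
\bibitem{PS} C. Pugh and M. Shub. Ergodic elements of ergodic actions. \emph{Compositio Math.} 23 (1971), 115--122.
\bibitem{Rue} D. Ruelle. Ergodic theory of differentiable dynamical systems. \emph{Publ. Math. IH\'ES} 50 (1979), 27--58.
\bibitem{SP} J. Schwabedal and A. Pikovsky. Phase description of stochastic oscillations. \emph{Phys. Rev. Lett.} 110 (2013), 204102.
\bibitem{TL} P. J. Thomas and B. Lindner. Asymptotic phase for stochastic oscillators. \emph{Phys. Rev. Lett.} 113 (2014), 254101.
\end{thebibliography}

\end{document}
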